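# A short proof of algebraic stability for skew products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birkett proved that a skew product on a birationally ruled surface becomes algebraically stable on a smooth blowup, provided the base map has no superattracting cycle. We give a short, self-contained proof. It uses infinitely near points, König's lemma and one computation with power series, and it works for fibres of any genus. An example shows that the statement fails in positive characteristic.

## 1. Introduction

A dominant rational self-map $\phi$ of a smooth projective surface is *algebraically stable* if $(\phi^n)^*=(\phi^*)^n$ on the Picard group for all $n\ge1$. Except in Section 6, we work over an algebraically closed field $k$ of characteristic zero.

**Theorem 1.** *Let $X$ be a projective surface, possibly singular, and let $h:X\dashrightarrow B$ be a dominant rational map to a smooth projective curve. Let $\phi:X\dashrightarrow X$ be a dominant rational map with $h\circ\phi=g\circ h$ for a morphism $g:B\to B$. Assume that $g$ has no superattracting cycle, that is, $g$ is unramified at each of its periodic points.*

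*Then there are a smooth projective surface $\hat X$ and a birational morphism $\hat X\to X$, composed of finitely many blowups, such that the lift of $\phi$ to $\hat X$ is algebraically stable.*

### Previous results

Diller and Favre [DF] showed that every birational surface map can be stabilised by blowups. Favre [F] showed that this fails for some non-invertible maps. DeMarco and Faber [DeF, Theorem E] stabilised maps $(t,z)\mapsto(t,f_t(z))$ of $\mathbb D\times\mathbb P^1$, on a surface that may be singular.

Birkett [B24, Theorem A] proved Theorem 1 when the general fibre of $h$ is $\mathbb P^1$. He also showed that the hypothesis on $g$ cannot be dropped [B24, Theorem B]. Characteristic zero is implicit in his proof, which uses the Puiseux field as the algebraic closure of $k((x))$.

To my knowledge, Birkett's is the only previous proof. It translates the problem to the Berkovich line, where it relies on three substantial results:

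- a classification of periodic Fatou components of non-Archimedean skew products, following Rivera-Letelier (see [B23]);
- a no-wandering-domains theorem, following Benedetto [Ben];
- a valuative criterion for the smoothness of a model [B26].

It then alternates a smoothing step with a six-rule stabilising step, and proves termination by a no-folding lemma and a case analysis.

### What is new

The proof below uses none of these results and no Berkovich space. We call a point *bad* if it has no infinite regular orbit, even among infinitely near points. We blow up bad points to which a curve is contracted, for as long as there are any. Every surface in this process is smooth, so the only real issue is termination. König's lemma reduces termination to a statement about one sequence of points, and a local computation (Lemma 4) settles that statement.

Besides König's lemma, we use only standard facts about surfaces, such as resolution of singularities and elimination of indeterminacy. The genus of the fibres plays no role, so Theorem 1 is more general than [B24, Theorem A]. Section 6, which is not part of the proof, shows that the restriction on the characteristic cannot be removed.

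Several ideas come from earlier work. Blowing up the images of contracted curves goes back to [DF]. Good and bad points are analogues of the F-domains and J-domains of [DeF]. Our numbers $m(p)$ and $m(p^\circ)$ are versions of the two multiplicities of Favre and Jonsson [FJ]. That these do not increase along orbits, and so become constant, is also central in [B24]. The last step of Section 5 is the familiar remark, from no-wandering-domains arguments such as [Ben], that only finitely many disjoint discs can contain a critical point.

## 2. Good and bad points

We resolve the singularities of $X$, the indeterminacy of $h$, and the finitely many singular fibres. So we may assume that $X$ is smooth, $h$ is a morphism, and every fibre of $h$ has simple normal crossing support.

A *model* is a surface obtained from $X$ by finitely many point blowups. Its fibres over $B$ again have simple normal crossing support. We write $\phi$ for the induced rational map between any two models. Curves are irreducible.

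A *point* is a closed point $p$ of some model. Two points are identified if they have the same local ring $\mathcal O_p\subset k(X)$. We write $\mathfrak m_p$ for the maximal ideal and $E_p$ for the exceptional curve of the blowup of $p$. The order of vanishing at $p$, which is also the order along $E_p$, is denoted $\operatorname{ord}_p$.

Write $p\le q$ if $q$ is equal or infinitely near to $p$. The points $\le q$ form a chain
$$q_0<q_1<\dots<q_d=q,\qquad q_0\in X,\quad q_{i+1}\in E_{q_i}.$$
If $q$ is not among the points blown up to obtain a model $Y$, then some point of this chain is a point of $Y$.

For points $p\in Y$ and $q\in Y'$, write $p\mapsto q$ if $\phi:Y\dashrightarrow Y'$ is regular at $p$ with value $q$. Equivalently, $\phi^*\mathfrak m_q\subset\mathfrak m_p$. A curve $C\subset Y$ is *contracted to* $q$ if $\phi$ sends its generic point to $q$. Equivalently, every element of $\phi^*\mathfrak m_q$ vanishes along $C$. Both notions are independent of the models, and both persist when $q$ is replaced by a smaller point.

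**Definition.** A point $p$ is *good* if there is an infinite sequence of points $p\mapsto p_1\mapsto p_2\mapsto\cdots$. Otherwise it is *bad*. The $p_i$ need not be distinct, nor lie on a common model.

If $p\mapsto q$ and $p\le p'$, then $p'\mapsto q$. Hence **every point infinitely near to a good point is good.**

**Lemma 2.** *Let $Y$ be a model obtained by blowing up only bad points. Suppose that no curve of $Y$ is contracted to a bad point of $Y$. Then the lift $\psi:Y\dashrightarrow Y$ of $\phi$ is algebraically stable.*

*Proof.* Let $p\in Y$ be good, and choose a good point $q'$ with $p\mapsto q'$. Since $q'$ has not been blown up, there is a point $q\in Y$ with $q\le q'$. So $\psi$ is regular at $p$ and $\psi(p)=q$.

We claim that $q$ is good. This is clear if $q=q'$. If $q<q'$, then near $p$ the map $\psi$ lifts to the blowup of $q$ and sends $p$ into $E_q$. The preimage of the Cartier divisor $E_q$ then contains a curve through $p$. This curve is contracted to $q$, so $q$ is good by hypothesis.

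Thus $\psi$ maps the good points of $Y$ regularly to good points of $Y$, and all its iterates are regular at these points. In particular, $\psi$ contracts no curve to an indeterminacy point of any $\psi^n$. So for all but finitely many $p\in Y$, the map $\psi$ is regular at $p$ and $\psi^n$ is regular at $\psi(p)$. For any divisor $D$, the divisors $(\psi^{n+1})^*D$ and $\psi^*(\psi^n)^*D$ therefore agree outside a finite set, and hence are equal. ∎

The proof also gives the usual geometric form of stability: the orbit of a contracted curve never reaches an indeterminacy point.

## 3. Reduction to one sequence of points

We prove the following in Section 5.

**Proposition 3.** *There is no infinite sequence of distinct bad points $p_1,p_2,\dots$ such that $E_{p_n}$ is contracted to $p_{n+1}$ for every $n$.*

*Proof of Theorem 1.* Start with $Y_0=X$. If some curve $C_i$ of $Y_i$ is contracted to a bad point $q_i\in Y_i$, let $Y_{i+1}$ be the blowup of $q_i$. If this process stops, Lemma 2 proves the theorem. Suppose that it does not stop.

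First note that a given curve $C$ is contracted to only finitely many points. Indeed, these points form a chain $r_0<r_1<\cdots$ with $r_0\in X$ and $r_{i+1}\in E_{r_i}$. Let $\omega\neq0$ be a rational $2$-form that is regular at $r_0$. Each blowup raises its order of vanishing, so $\omega$ vanishes at $r_d$ to order at least $d$. Then $\phi^*\omega$ vanishes along $C$ to order at least $d$. Since $\phi^*\omega\ne0$, this bounds $d$.

Each $C_i$ is the strict transform either of a curve of $X$ or of some $E_{q_j}$ with $j<i$. In the second case, call $q_j$ the parent of $q_i$. This makes the distinct points $q_i$ into an infinite forest. By the previous paragraph, each vertex has finitely many children. There are also only finitely many roots, because the dominant map $\phi$ contracts only finitely many curves of $X$. By König's lemma the forest contains an infinite branch. This contradicts Proposition 3. ∎

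## 4. The local computation

Call a point *free* if it lies on only one component of its fibre, and a *node* if it lies on two. Put
$$m(p)=\operatorname{ord}_p(t),$$
where $t$ is a local parameter of $B$ at $h(p)$, viewed as a function on the surface. This is the multiplicity of $E_p$ in its fibre. Hence, for $q\in E_p$,
$$m(q)=m(p)\ \text{ if $q$ is free},\qquad m(q)>m(p)\ \text{ if $q$ is a node}.\tag{1}$$
Let $p^\circ$ be the largest free point $\le p$, if there is one.

Let $\Delta\subset X$ be the union of the finitely many curves, not contained in fibres, along which the Jacobian of $\phi$ vanishes. We say that a point *lies on* $\Delta$ if it lies on the strict transform of $\Delta$.

**Lemma 4.** *Suppose that $E_p$ is contracted to a free point $Q$. Assume that $P=p^\circ$ is defined, that $P\mapsto r$ for some $r\in X$, and that $g$ is unramified at $h(P)$. Then $m(Q)\le m(P)$. If equality holds, then:*

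(a) *for every free point $P'\in E_P$ there is a free point $Q'\in E_Q$ with $P'\mapsto Q'$;*

(b) *$P\mapsto Q$, unless $P$ lies on $\Delta$.*

An example to keep in mind is $(u,w)\mapsto(u,w^2/u)$, with $P$ and $Q$ at the origin. This map is not regular at $P$, which lies on the ramification curve $w=0$. In the coordinate $z=w/u$ it becomes the regular map $(u,z)\mapsto(u,z^2)$.

*Proof.* The curve $E_p$ is contracted both to $r\in X$ and to $Q$, so $r\le Q$. Let $t'$ be a local parameter of $B$ at $h(Q)=g(h(P))$. Since $g$ is unramified at $h(P)$, the function $t=\phi^*t'$ is a local parameter at $h(P)$.

**Step 1: coordinates at $Q$.** Choose local coordinates $x,y\in\mathcal O_r$ with $t'=x^ay^b\cdot(\text{unit})$, where $a>0$ and $b\ge0$. Then
$$dt'\wedge dy=x^{a-1}y^b\cdot(\text{unit})\,dx\wedge dy .$$
So near $r$, and hence near $Q$, this form has no zeros outside the fibre.

Since $Q$ is free, it has formal coordinates $(u',w')$ with $t'=u'^{\,m(Q)}$. By the previous sentence on zeros, $\partial y/\partial w'=u'^{\,e}\cdot(\text{unit})$ for some $e\ge0$. Integrate with respect to $w'$, and take the integral of the unit as the new coordinate $w'$. This gives
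$$t'=u'^{\,m(Q)},\qquad y=A(u')+u'^{\,e}w',\qquad A\in k[[u']].\tag{2}$$

**Step 2: coordinates at $P$.** Choose formal coordinates $(u,w)$ at $P$ with $t=u^{m(P)}$, and put $v=\operatorname{ord}_p/\operatorname{ord}_p(u)$. We claim that for some $\theta$ with $0<\theta\le1$,
$$v\Big(\sum c_{ij}u^iw^j\Big)=\min\{\,i+\theta j: c_{ij}\ne0\,\}.$$

If $p=P$, this holds with $\theta=1$. Otherwise $p$ is reached from $P$ through nodes only. The first node has coordinates $(u/w,w)$, whose axes are the two components of the fibre. If $(\xi,\eta)$ are such coordinates at one node, then $(\xi,\eta/\xi)$ or $(\xi/\eta,\eta)$ are such coordinates at the next. So $u/w$ and $w$ are nonconstant monomials in the coordinates at $p$, and distinct monomials in $u,w$ remain distinct. This proves the claim.

Since $\theta\le 1$, we have
$$v\le\operatorname{ord}_P\quad\text{on the ring } R=k[[u,w]][1/u].\tag{3}$$

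**Step 3: the inequality.** Let $K$ be the completion of the fraction field of $R$ with respect to $v$. As $E_p$ is contracted to $Q$, the discrete valuation $v$ is positive on $\phi^*\mathfrak m_Q$. So $\phi^*:\mathcal O_Q\to K$ extends continuously to $k[[u',w']]$. Let $U,W\in K$ be the images of $u',w'$. Then
$$U^{m(Q)}=u^{m(P)},\qquad v(W)>0 .$$
Taking the terms of lowest $v$-weight defines a multiplicative map $K^\times\to k(u,w)^\times$. Hence $u^{m(P)}$ is an $m(Q)$-th power in $k(u,w)$. So $m(Q)$ divides $m(P)$.

**Step 4: a formula for $\phi$.** From now on assume $m(Q)=m(P)=m$. After multiplying $u$ by an $m$-th root of unity, we have $U=u$. Since $\phi^*y\in\mathcal O_P$, equation (2) gives
$$W=\frac{\phi^*y-A(u)}{u^e}\in R .$$
By (3), $\operatorname{ord}_PW\ge1$. For $f\in\mathcal O_r$, expanded as a power series $f(u',w')$ at $Q$, we have
$$\phi^*f=f(u,W).\tag{4}$$
The series on the right converges to $\phi^*f$ with respect to $v$. Its partial sums and $\phi^*f$ all lie in $R$. By (3), it therefore also converges to $\phi^*f$ with respect to $\operatorname{ord}_P$.

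We use (4) through the following remark. Let $P\le P'$ and $Q\le Q'$. *If a local homomorphism $\sigma:\widehat{\mathcal O}_{Q'}\to\widehat{\mathcal O}_{P'}$ agrees with $\phi^*$ on $\mathcal O_r$, then $P'\mapsto Q'$.* Indeed, every element of $\mathcal O_{Q'}$ is a quotient of elements of $\mathcal O_r$, so $\sigma$ agrees with $\phi^*$ on $\mathcal O_{Q'}$. The remark follows because $k(X)\cap\widehat{\mathcal O}_{P'}=\mathcal O_{P'}$.

**Step 5: proof of (a).** Put $z=w/u$ and $z'=w'/u'$. The free points of $E_P$ are the points $(u,z)=(0,c)$ with $c\in k$, and likewise for $E_Q$.

An element of $R$ with $\operatorname{ord}_P\ge n$ lies in $u^nk[z][[u]]$. So $W=uG(u,z)$ with $G\in k[z][[u]]$, and (4) holds in $k[z][[u]]$. Given $P'=(0,c)$, let $Q'$ be the free point $(u',z')=(0,G(0,c))$. The substitution $(u',z')=(u,G(u,z))$ defines a local homomorphism $\widehat{\mathcal O}_{Q'}\to\widehat{\mathcal O}_{P'}$. By (4) it agrees with $\phi^*$ on $\mathcal O_r$. Hence $P'\mapsto Q'$.

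**Step 6: proof of (b).** If $W\in k[[u,w]]$, the substitution $(u',w')=(u,W)$ shows in the same way that $P\mapsto Q$.

Otherwise $W=H/u^j$, where $j\ge1$ and $H\in k[[u,w]]$ is not divisible by $u$. Since $\operatorname{ord}_PW\ge1$, the nonzero series $H(0,w)$ has order at least $2$. As the characteristic is zero, $H_w=\partial H/\partial w$ is neither a unit nor divisible by $u$. Now
$$\phi^*(dt'\wedge dy)=d(u^m)\wedge d\big(A(u)+u^eW\big)=m\,u^{m-1+e-j}H_w\;du\wedge dw .$$
So this form vanishes along a curve through $P$ other than the fibre. Near $r$, the form $dt'\wedge dy$ has no zeros outside the fibre. Hence the Jacobian of $\phi$ vanishes along that curve, and $P$ lies on $\Delta$. ∎

## 5. Proof of Proposition 3

Suppose that $(p_n)$ is such a sequence. We discard finitely many initial terms whenever convenient.

**The base orbit is periodic.** We have $h(p_{n+1})=g(h(p_n))$. If this orbit of $g$ is infinite, it eventually avoids the images in $B$ of the finitely many indeterminacy points of $\phi:X\dashrightarrow X$. For large $n$, the point of $X$ below $p_n$ then has an infinite regular orbit in $X$. So $p_n$ is good, a contradiction. We may therefore assume that all the $h(p_n)$ lie in one cycle of $g$. By hypothesis, $g$ is unramified along this cycle.

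**The multiplicities become constant.** Let $t'$ be a local parameter at $h(p_{n+1})$. It vanishes at $p_{n+1}$ to order $m(p_{n+1})$, so $\phi^*t'$ vanishes along $E_{p_n}$ to at least that order. But $\phi^*t'$ is a local parameter at $h(p_n)$. Hence $m(p_{n+1})\le m(p_n)$, and the $m(p_n)$ are bounded by some $M$.

The surface $X$ has finitely many nodes, and each $E_p$ has at most two. By (1), a chain of consecutive nodes with $m\le M$ has at most $M$ terms. So among the points $p$ with $m(p)\le M$, only finitely many have $p^\circ$ undefined, and only finitely many have any given value of $p^\circ$. As the $p_n$ are distinct, we may assume that $P_n=p_n^\circ$ is always defined, and
$$\text{the sequence }(P_n)\text{ takes each value only finitely often.}\tag{5}$$
Each $P_n$ is bad, because $P_n\le p_n$.

Choose a model $Z$ such that $\phi:Z\to X$ is a morphism. By (5) we may assume that no $P_n$ is among the points blown up to obtain $Z$. Then $P_n\mapsto r_n$ for some $r_n\in X$. Also, $E_{p_n}$ is contracted to the free point $P_{n+1}\le p_{n+1}$. So Lemma 4 applies with $p=p_n$ and $Q=P_{n+1}$, and gives $m(P_{n+1})\le m(P_n)$. We may assume that $m(P_n)$ is constant. Then (a) and (b) hold for every $n$.

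**Distinct points $P_n$ are incomparable.** Applying (a) repeatedly shows that every free point of every $E_{P_n}$ is good. Suppose that $P_i<P_j$, and let $P'$ be the point of $E_{P_i}$ with $P'\le P_j$. By (1),
$$m(P_i)\le m(P')\le m(P_j)=m(P_i),$$
so $P'$ is free. Then $P'$ is good, and so is $P_j$, a contradiction.

**Conclusion.** The points that lie on $\Delta$ over our cycle form finitely many chains, one for each branch of $\Delta$ over the cycle. Each chain contains at most one value of the sequence $(P_n)$. By (5), $P_n$ lies on $\Delta$ for only finitely many $n$. For large $n$, (b) now gives
$$P_n\mapsto P_{n+1}\mapsto P_{n+2}\mapsto\cdots,$$
so $P_n$ is good. This contradiction proves Proposition 3, and with it Theorem 1. ∎

## 6. Failure in positive characteristic

**Proposition 5.** *Let $k$ be algebraically closed of characteristic $\ell>0$, and suppose that $s\in k^\times$ is not a root of unity. Then Theorem 1 fails over $k$, even for a separable skew product on a smooth birationally ruled surface with $g=\mathrm{id}$.*

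*Proof.* On $\mathbb P^1\times\mathbb P^1$ put $z=(y-1)/x$ and $\phi(x,y)=(x,f(x,y))$, where
$$f(x,y)=\frac ys+\frac{z^\ell(1+sxz)-y/s}{1+x^2z^{\ell+4}} .$$
Near a point $(0,a)$ with $a\in k\setminus\{1\}$, we have $f=y/s+x^2\cdot(\text{regular function})$. So $\phi$ is étale there, and in particular it is dominant and separable.

Substitute for $y$ a power series $a+bx+O(x^2)$. If $a=1$, then $z=b+O(x)$, and so $z^\ell=b^\ell+O(x^2)$. Thus $f$ acts on the first two coefficients by
$$(a,b)\mapsto(a/s,\,b/s)\quad\text{if }a\ne1,\qquad\qquad(1,b)\mapsto(b^\ell,\,sb^{\ell+1}).$$
For $n\ge1$ this gives
$$(1,s^n)\mapsto(s^{\ell n},s^{\ell n+n+1})\mapsto(s^{\ell n-1},s^{\ell n+n})\mapsto\cdots\mapsto(1,s^{n+1}).$$

Let $X$ be obtained by blowing up $(0,1)$ and then the point $z=s$ of the exceptional curve. Let $E$ be the second exceptional curve. The order along $E$ is the order in $x$ after substituting $y=1+sx+cx^2$, with $c$ transcendental over $k$. By the display above, for every $i\ge1$ some iterate of $\phi$ contracts $E$ to $(0,s^i)$.

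Let $Y\to X$ be any birational morphism from a smooth projective surface, and let $\psi$ be the lift of $\phi$ to $Y$. Let $N\ge0$ be the largest integer such that $(0,s^N)$ is blown up in $Y$. Then $q=(0,s^{N+1})$ is a point of $Y$. It is an indeterminacy point of $\psi$, since $\phi$ is étale at $q$ and its image has been blown up. Some iterate $\psi^j$ contracts $E$ to $q$.

Let $D$ be a general hyperplane section of $Y$. The effective divisors $(\psi^j)^*\psi^*D$ and $(\psi^{j+1})^*D$ agree away from the finitely many curves contracted by $\psi^j$. The second contains none of these curves, since $D$ is general. The first contains $E$, since $\psi^*D$ passes through $q$. Their difference is therefore a nonzero effective divisor, so $\psi$ is not algebraically stable. ∎
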